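\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ab}[1]{\langle #1\rangle}
\newcommand{\ps}{\slashed{p}}
\newcommand{\es}{\slashed{\varepsilon}}

\title{The triple Higgs coupling amplitude at high energy:\\
double logarithms of $gg\to HH$ to all orders in QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The triple Higgs coupling enters Higgs pair production in gluon fusion through the form factor $F_1$ for gluons of equal helicity. At high energy its contribution is of the same order as the first top mass correction to the box diagrams, and both are enhanced by double logarithms. For the box diagrams only the abelian part of these logarithms has been resummed so far. We resum the leading double logarithms of $F_1$ with the full $SU(N_c)$ colour dependence, including the diagrams with two top quark loops. A helicity selection rule reduces the problem to the exchange of one or two soft top quarks. The result reproduces the known two-loop logarithms and the abelian series, and predicts the non-abelian terms from three loops onwards.
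\end{abstract}

\section{Introduction}

A direct test of the scalar potential of the Standard Model (SM) requires a measurement of the triple Higgs coupling $\lambda_{HHH}$, and hence a precise prediction for Higgs pair production. The dominant channel at the LHC is gluon fusion~\cite{LO}. When the subject was reviewed in 2014~\cite{Baglio}, its QCD corrections were known only for a heavy top quark, and the exact mass dependence was singled out as the next step. This was achieved at next-to-leading order in Refs.~\cite{NLO}, while the heavy top calculation has reached the third order~\cite{N3LO}. The treatment of the top quark mass $m_t$ remains the main source of uncertainty~\cite{WG}.

This has motivated the study of the mass logarithms at high energy. The expansion in $m_t^2/s$ is known at two loops~\cite{DMSW}. At leading power the leading logarithms come from the running of the mass and have been resummed~\cite{JJSU,DelPio}. The triple Higgs coupling appears only at the next power, where the exchange of soft quarks generates double logarithms. For the triangle diagrams these follow from single Higgs production~\cite{KY,LP}. For the box diagrams Hu and Liu calculated the abelian three-loop term and left open the non-abelian and double-triangle terms~\cite{HL}. Bell, B\"oer, Feldmann and Horstmann have recently resummed the abelian part of $F_1$, finding a different three-loop coefficient, and have announced a full-colour analysis as work in preparation~\cite{BBFH}. To our knowledge no non-abelian double logarithm of the box is available beyond two loops.

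This paper will present the full-colour resummation for $F_1$, the form factor that contains $\lambda_{HHH}$. The result is given in Section~2, derived in Section~3 and compared with the literature in Section~4. The derivation is made in the usual double-logarithmic approximation, which rests on strongly ordered soft momenta and on colour coherence. The form factor $F_2$ for opposite helicities is not treated.

\section{SM Higgs boson pair production at high energy}

\subsection{The gluon fusion amplitude}

We take all momenta outgoing. The gluons are particles $1,2$, with colours $a,b$ and positive helicity, and the Higgs bosons are $3,4$. We write $s_{ij}=\ab{ij}[ji]$ and $s=s_{12}$, $t=s_{13}$, $u=s_{14}$. With $m=m_t$, the Yukawa coupling $y=m/v$ and $\kappa_\lambda=\lambda_{HHH}/\lambda_{HHH}^{\rm SM}$, the amplitude is
\begin{equation}
i\mathcal M=-i\,\tr(T^aT^b)\,\frac{g^2[12]^2}{16\pi^2v^2}\,F_1,\qquad
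F_1=\frac{3\kappa_\lambda m_H^2}{s-m_H^2}F_{\rm tri}+F_{\rm box}+F_{\rm dt}.
\label{norm}
\end{equation}
Here $F_{\rm box}$ and $F_{\rm dt}$ collect the diagrams in which the two Higgs bosons couple to the same and to different top quark loops. This is the standard normalization, with $F_{\rm tri}\to4/3$ for a heavy top quark.

We consider the limit $s\sim|t|\sim|u|\gg m^2\sim m_H^2$ and define
\begin{equation}
\rho=\frac{m^2}{s},\qquad L=\ln\frac1\rho,\qquad x=\frac{\alpha_s}{4\pi}L^2 .
\end{equation}
The infrared poles of the external gluons are removed by the massless Sudakov factor $Z=\exp[-\alpha_sC_A(\mu^2/s)^\epsilon/(2\pi\epsilon^2)]$, with $\mu^2=s$. The leading power is $F_1=8\rho$, up to single logarithms. We denote by $F_1^{\rm DL}$ the sum of all terms $\rho^2L^2x^n$ in $F_1/Z$.

\subsection{The resummed form factor}

Each soft quark is described by two logarithmic variables $\eta,\xi$, with the normalized average
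\begin{equation}
\ab{f}=2\int_0^1 d\xi\int_0^{1-\xi}d\eta\,f(\eta,\xi).
\end{equation}
A double bracket denotes the average over two independent pairs $(\eta_1,\xi_1)$ and $(\eta_2,\xi_2)$, for which $\eta_<=\min(\eta_1,\eta_2)$ and $\xi_<=\min(\xi_1,\xi_2)$. We need the function
\begin{equation}
A(\xi,\eta)=\begin{cases}\xi^2/2,&\xi\le\eta,\\ \eta\xi-\eta^2/2,&\xi\ge\eta,\end{cases}
\qquad \bar A(\xi,\eta)=A(\eta,\xi),\qquad A+\bar A=\eta\xi,
\label{area}
\end{equation}
and the three combinations
\begin{equation}
z_g=2x(C_A-C_F),\qquad z_H=-2xC_F,\qquad w=2x(2C_F-C_A).
\end{equation}
With $A_n=A(\xi_n,\eta_n)$ and $i,j\in\{g,H\}$ we define
\begin{align}
G_{ij}&=\big\langle e^{z_iA+z_j\bar A}\big\rangle,\label{G}\\
K_{ij}&=\big\langle\!\big\langle e^{z_i\bar A_1+z_j\bar A_2+z_H(A_1+A_2)+wA(\xi_<,\eta_<)}\big\rangle\!\big\rangle,\label{K}\\
K_0&=\big\langle\!\big\langle e^{z_H(\eta_1\xi_1+\eta_2\xi_2)+w\,\eta_<\xi_<}\big\rangle\!\big\rangle.\label{K0}
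\end{align}
The result, valid to all orders in $x$, is
\begin{equation}
\boxed{\;
\frac{F_1^{\rm DL}}{\rho^2L^2}=\Big(8-6\kappa_\lambda\frac{m_H^2}{m_t^2}\Big)G_{gg}
+\frac{s^2}{tu}\,\Phi+4T_Fx\Big(\frac{s^2}{t^2}+\frac{s^2}{u^2}\Big)G_{gH}^2\;}
\label{main}
\end{equation}
where $T_F=1/2$ and
\begin{align}
\Phi={}&2\,(G_{gg}+G_{HH}-2G_{gH})+x\Big[-2C_F\,G_{gg}G_{HH}+(4C_F-2C_A)\big(G_{gH}^2+K_{gg}\big)\nonumber\\
&+4(C_A-C_F)K_{gH}-C_AK_0\Big].
\label{Phi}
\end{align}
The term proportional to $\kappa_\lambda$ is the known triangle result $F_{\rm tri}=-2\rho L^2G_{gg}$~\cite{LP}, the last term of Eq.~(\ref{main}) is $F_{\rm dt}$, and the rest is $F_{\rm box}$.

\section{Soft parton analysis}

\subsection{The helicity selection rule}

In a leading double-logarithmic configuration every loop is carried by a soft on-shell parton. The rest of the diagram is a tree-level hard amplitude, joined to the external particles by four energetic lines that we call legs. Rescaling the masses and all soft momenta by a common factor $\delta$ preserves their ordering. The configurations we look for are therefore among those that scale as $\delta^2$.

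Two known facts restrict them. The first is the soft limit of the splitting amplitudes. Relative to eikonal gluon emission, attaching a soft parton with momentum fraction $\zeta\sim\delta$ to a leg costs
\begin{equation}
\begin{array}{c|c|c|c}
g^\pm\leftrightarrow q^\pm,\ \ H\leftrightarrow q^\pm&g^\pm\leftrightarrow q^\mp&g^\pm\leftrightarrow g^\mp&q^\pm\leftrightarrow q^\mp\\ \hline
\zeta^{1/2}&\zeta^{3/2}&\zeta^2&\zeta^2\,m/k_\perp
\end{array}
\label{split}
\end{equation}
where the labels refer to the energetic parton. Changing the helicity of a leg by $\Delta h$ thus costs at least $\delta^{|\Delta h|}$, as in the counting rules of Ref.~\cite{BBS}. The second fact is that a tree-level four-point amplitude of total helicity $h$, with only quarks and gluons as internal lines, is of order $m^{|h|}$~\cite{ACMR}.

The external state of $F_1$ has total helicity 2. The combined cost is then at least $\delta^2$, and it equals $\delta^2$ only if every step lowers the helicity at the minimal cost. Subleading eikonal terms and corrections in $m_H$ can hence be dropped. This is the simplification specific to $F_1$: the order $\rho^2$ is the \emph{first} at which a tree-level hard amplitude can appear.

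We follow each leg from the external particle inwards. QCD corrections contain no internal Higgs line, and there is no tree-level $ggHH$ or $gggH$ amplitude. The only steps left are $g^+\to q^+$, $g^+\to q^-$ and $H\to q^-$, the last possibly followed by $q^-\to g^-$. This gives three channels:
\begin{itemize}
\item[{\it a)}] two steps of cost $\delta^{1/2}$ on different legs, with a hard amplitude of order $m$;
\item[{\it b)}] four steps of cost $\delta^{1/2}$, with a massless hard amplitude;
\item[{\it c)}] the step $g^+\to q^-$ and one step of cost $\delta^{1/2}$, with a massless hard amplitude.
\end{itemize}
In {\it a)} and {\it b)} all steps select the same chirality of the soft quark field. They are joined by one and by two soft quark lines respectively, each proportional to $m$.

It remains to see which further exchanges give two logarithms per loop. Up to subleading logarithms every soft parton is collinear to one leg, where it needs the measure $(d\zeta/\zeta)\,d^2k_\perp/k_\perp^2$. In light-front perturbation theory it is either absorbed by another leg or reabsorbed in its own.

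Absorption by another leg does not depend on $k_\perp$ at leading order in the angle. An emission with orbital angular momentum then vanishes after the azimuthal integration, and only the mass terms $m/k_\perp^2$ survive. For the soft quarks of {\it a)} and {\it b)} the factors $\zeta^{1/2}$ from emission and $\zeta^{-1/2}$ from absorption cancel, which gives a double logarithm. Corrections in the angle $k_\perp/(\zeta\sqrt s)$ are not invariant under boosts along the leg and lose the rapidity logarithm. They can matter only in channel {\it c)}, whose vertex supplies an extra power of $\zeta$.

Reabsorption is described by the one-loop evolution kernels of light-ray operators. Their local part is eikonal gluon exchange, treated in Section~3.4. Their non-local part redistributes momentum, or converts a quark pair into gluons. In any colour state it vanishes as $\zeta$ at a soft-quark endpoint and as $\zeta^2$ at a soft-gluon endpoint~\cite{kernels}, while the absorption amplitudes grow at most as $1/\zeta$ and $1/\zeta^2$ in the same normalization. There is no endpoint logarithm, so soft quark exchange does not iterate. This argument was used for the abelian theory in Ref.~\cite{BBFH}. It also disposes of a soft quark line that closes on a single Higgs leg.

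In channel {\it c)} a gluon with $J_z=1$ is resolved into an energetic $q^-$ and a soft $\bar q^{\,+}$. The missing unit of angular momentum can be carried in two ways. If it is orbital, we take the light-front direction along the leg that absorbs the antiquark. The absorption then has no angular correction and the azimuthal integral vanishes. Otherwise it is carried by a soft $g^+$ absorbed by a third leg, with an amplitude proportional to $1/\zeta$. This three-parton state is reached without orbital momentum only through $q^+\to q^-g^+$, which costs $\zeta^2$ by Eq.~(\ref{split}). Channel {\it c)} therefore has no leading double logarithm.

\subsection{The one-quark channel}

The vertices are $V_g=ig\es T$ and $V_H=-iy$, written from right to left along the fermion flow. For a reference momentum $r$,
\begin{equation}
\es_+(p)=\frac{\sqrt2\,\big(|p]\langle r|+|r\rangle[p|\big)}{\ab{rp}},\qquad
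\es_-(p)=\frac{\sqrt2\,\big(|p\rangle[r|+|r]\langle p|\big)}{[pr]},
\end{equation}
and we set $E_i=\es_+(p_i)\ps_i=\sqrt2\,|i][i|$.

Let a soft quark of momentum $k$ flow from leg $i$ to leg $j$, with $|k\cdot p_i|/s=\rho^{\xi}$ and $|k\cdot p_j|/s=\rho^{\eta}$. The three denominators $k^2-m^2$, $2k\cdot p_i$ and $-2k\cdot p_j$ integrate to $iL^2\ab{1}/(32\pi^2s_{ij})$. For a gluon leg we choose the other end of the soft line as reference momentum, as in Section~3.1. The two vertices and three propagators then reduce to
\begin{equation}
W_{ji}=-\frac{\omega}{s_{ij}}\,(\ps_j-m)V_jV_i(\ps_i+m),\qquad \omega=\frac{mL^2}{32\pi^2},
\label{W}
\end{equation}
which is traced with the hard amplitude, with a factor $-1$ for the loop. By Eq.~(\ref{norm}), a term $-2ig^2y^2\omega m[12]^2c/s^2$ multiplying $\tr(T^aT^b)$ contributes $c\,\rho^2L^2$ to $F_1$.

For the pairs $(12)$ and $(34)$ we use $\varepsilon_1\cdot p_2=\varepsilon_2\cdot p_1=0$. Then $e\equiv\varepsilon_1\cdot\varepsilon_2=[12]^2/s$ and $(\varepsilon_1\cdot p_3)(\varepsilon_2\cdot p_3)=-e\,tu/(2s)$. The diagram with a hard propagator in the $u$ channel is $ig^2y^2\omega\,\mathcal T/(su)$, where at order $m$
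\begin{align}
\mathcal T_{12}&=\tr\big[(\ps_1+\ps_4+m)(\ps_2-m)\es_2\es_1(\ps_1+m)\big]=2me\,(s-2u),\\
\mathcal T_{34}&=\tr\big[\es_2(\ps_2+\ps_3+m)\es_1(\ps_4-m)(\ps_3+m)\big]=2me\,(s+2u+4tu/s).
\end{align}
One adds $t\leftrightarrow u$ and multiplies by 2 for the orientation of the loop.

For the pair $(13)$, Eq.~(\ref{W}) gives $W_{31}=-\sqrt2\,\omega gy\,[31]\,\chi\bar\psi/t$, with
\begin{equation}
\bar\psi=[1|+\frac{m\langle3|}{\ab{31}},\qquad \chi=|3\rangle-\frac{m|1]}{[31]} .
\end{equation}
These spinors satisfy the Dirac equation, and $\bar\psi\chi=0$, at order $m$. The two hard diagrams thus add up to
\begin{equation}
igy\Big(\frac1s+\frac1u\Big)\bar\psi E_2\chi=-\frac{\sqrt2\,igy\,m\,t\,[12]^2}{su\,[31]},
\end{equation}
and there are again two orientations. Altogether
\begin{equation}
c_{12}=8+\frac{2s^2}{tu},\qquad c_{34}=\frac{2s^2}{tu},\qquad
c_{13}=c_{24}=\frac{2s}{u},\qquad c_{14}=c_{23}=\frac{2s}{t}.
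\label{c}
\end{equation}
The last four coefficients sum to $-4s^2/(tu)$.

\subsection{The two-quark channels}

The masses in Eq.~(\ref{W}) can now be dropped, except in $\omega$. We write each diagram as $-4ig^4y^2\omega^2[12]^2\,d\;\tr(T^aT^b)$, so that it contributes $s^2d\,x\rho^2L^2$ to $F_1$, and we set $C'=C_F-C_A/2$.

\paragraph{Four hard quarks.} Each leg is converted once. Without their colour matrices the building blocks are
\begin{equation}
\begin{aligned}
W_{21}&=-\frac{2\omega g^2[21]}{s}\,|2][1|,&W_{43}&=\frac{\omega y^2}{s}\,\ps_4\ps_3,\\
W_{31}&=-\frac{\sqrt2\,\omega gy}{\ab{13}}\,|3\rangle[1|,&W_{13}&=-\frac{\sqrt2\,\omega gy}{\ab{13}}\,|1]\langle3|,
\end{aligned}
\end{equation}
and they are joined by one hard gluon. The Fierz identity and momentum conservation give, with $N=\omega^2g^2y^2[12]^2$,
\begin{equation}
\begin{gathered}
\tr[W_{43}\gamma^\mu W_{21}\gamma_\mu]=\frac{4N}{s},\qquad
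\tr[W_{42}\gamma^\mu W_{31}\gamma_\mu]=\frac{4N}{t},\qquad
\tr[W_{24}\gamma^\mu W_{31}\gamma_\mu]=0,\\
\tr[(W_{31}+W_{13})\gamma^\mu]\;\tr[(W_{42}+W_{24})\gamma_\mu]=-\frac{16N}{t}.
\end{gathered}
\end{equation}
The first two traces are multiplied by $-ig^2/u$ and by the colour factors $C_F$ and $C'$. They give $d=C_F/(su)$ and $d=C'/(tu)$, each with two orientations. The product of traces has two top quark loops. It is multiplied by $ig^2T_F/t$ and gives $d=4T_F/t^2$. In all three cases one adds $t\leftrightarrow u$.

\paragraph{Two hard quarks.} One Higgs leg, say leg 3, is converted twice. Let the soft line $k_1$ enter it and $k_2$ leave it. The intermediate quark has virtuality $D_1=-2k_1\cdot p_3$ if the Yukawa vertex comes first, and $D_2=2k_2\cdot p_3$ if it comes last. The gluon has virtuality $D_1+D_2$. The two numerators $-\gamma^\nu\ps_3$ and $\ps_3\gamma^\nu$ are equal when contracted with the hard amplitude, and
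\begin{equation}
\frac{1}{D_1(D_1+D_2)}+\frac{1}{D_2(D_1+D_2)}=\frac{1}{D_1D_2}.
\end{equation}
The two soft lines are therefore integrated independently. The polarization sum leaves a vertex $gyT^cE_3$, multiplying the hard amplitude for a gluon $3^-$ of colour $c$. For the flow $i\to3\to j$, Eq.~(\ref{W}) is replaced by
\begin{equation}
U_{j3i}=\frac{\omega^2gy}{s_{3i}\,s_{3j}}\;\ps_jV_j\,T^cE_3\,V_i\ps_i .
\end{equation}
There are two cases. The blocks, and the hard amplitudes $\mathcal H$ evaluated between their spinors, are
\begin{align}
U_{231}&=\frac{2\sqrt2\,\omega^2g^3y\,[23][31]}{tu}\,|2][1|\;T^bT^cT^a,&
\mathcal H&=\frac{\sqrt2\,igy\,[12]^2}{[31][23]}\,T^c,\\
U_{431}&=\frac{2\omega^2g^2y^2}{\ab{34}\ab{13}}\,|4\rangle[1|\;T^cT^a,&
\mathcal H&=\frac{2ig^2[12]^2\ab{31}\ab{34}}{u}\Big(\frac{T^bT^c}{s}+\frac{T^cT^b}{t}\Big).
\end{align}
In the first case only one hard diagram contributes if $r_3=p_1$. In the second the three-gluon vertex drops out if $r_2=p_3$ and $r_3=p_2$.

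The first case gives $d=C'/(tu)$. It occurs four times, from the two orientations and the two Higgs legs. The second gives $d=-C_F/(su)-C'/(tu)$. It occurs four times with this value and four times with $t\leftrightarrow u$, since either gluon leg can be converted.

\paragraph{No hard quark.} Both Higgs legs are converted twice. The top quark loop gives
\[
-\frac{\omega^2g^2y^2}{s^2}\,\tr(E_3E_4)\,T_F\delta^{cd}=\frac{2\omega^2g^2y^2[34]^2}{s^2}\,T_F\delta^{cd}.
\]
The amplitude for the gluons $1^+2^+3^-4^-$, contracted with $\delta^{cd}$, is $2ig^2C_A\delta^{ab}[12]^2\ab{34}^2/(tu)$. Hence $d=-C_A/(tu)$.

The sums over the diagrams with one top quark loop are collected in Table~\ref{tab}.

\begin{table}[ht]
\centering
\begin{tabular}{llcc}
\hline
hard quarks&soft quark lines&$tu\sum d$&gluon factor\\ \hline
four&$(12)(34)$&$-2C_F$&$G_{gg}G_{HH}$\\
four&$(13)(24)$, $(14)(23)$&$4C_F-2C_A$&$G_{gH}^2$\\
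two&$(13)(23)$, $(14)(24)$&$4C_F-2C_A$&$K_{gg}$\\
two&$(13)(34)$, $(14)(34)$, $(23)(34)$, $(24)(34)$&$4(C_A-C_F)$&$K_{gH}$\\
none&$(34)(34)$&$-C_A$&$K_0$\\ \hline
\end{tabular}
\caption{The two-quark channels of $F_{\rm box}$. The last column is derived in Section~3.4.}
\label{tab}
\end{table}

\subsection{Soft gluon radiation}

A soft quark changes the colour charge of the legs it touches, and the eikonal gluons respond to this change. This mechanism was identified in Ref.~\cite{LP}, and applied to soft quark pairs and to Higgs plus jet production in Refs.~\cite{LMP,LPR}.

Consider a virtual gluon $\ell$ collinear to leg $i$, with energy fraction $\rho^X$ and $|\ell\cdot p_i|/s=\rho^Y$, where $0<X<Y$. Its contribution exponentiates, with the exponent $-2x\int C\,dX\,dY$. By colour coherence~\cite{BCM}, $C$ is the Casimir invariant of the partons that are present when the gluon is emitted and lie at a smaller angle. The exponent is thus a number and does not mix the colour structures of Table~\ref{tab}.

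Let leg $i$ be converted once, so that its energetic quark has virtuality $\rho^\xi s$. This quark can emit the gluon only if $Y<\xi$. If $\xi>\eta$, the soft quark is also collinear to leg $i$ and has energy fraction $\rho^\eta$. A gluon with $Y<\xi$ and $X>\eta$ is then emitted at a larger angle than the soft quark. It sees the sum of the two charges, which is the charge of the external particle. If $\xi<\eta$, the condition $X<\eta$ holds automatically. In both cases $C=C_F$ in the region
\begin{equation}
R=\{0<X<Y<\xi,\ X<\eta\},
\end{equation}
and $C$ is the external charge, $C_A$ or $0$, elsewhere. The area of $R$ is the function $A$ of Eq.~(\ref{area}). The factor $Z$ accounts for the external charges everywhere, so dividing by it leaves $e^{z_iA}$. The other end of the soft line gives $e^{z_j\bar A}$, and the average is $G_{ij}$.

A Higgs leg converted twice has two such regions, $R_1$ and $R_2$. Outside both, the gluon sees a neutral system. Inside both, it sees the energetic gluon alone and $C=C_A$. Inside exactly one, it sees the whole leg except one soft quark. Since the leg is neutral this is a triplet or an antitriplet, and $C=C_F$. The area of $R_1\cap R_2$ is $A(\xi_<,\eta_<)$, so the exponent is
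\begin{equation}
-2x\big[C_F(A_1+A_2)+(C_A-2C_F)A(\xi_<,\eta_<)\big]=z_H(A_1+A_2)+wA(\xi_<,\eta_<).
\end{equation}
It does not depend on which conversion comes first, and the sum over the two orderings in Section~3.3 remains valid.

If the other ends lie on legs converted once, we obtain $K_{ij}$. If both lie on the second Higgs leg, the identity $A+\bar A=\eta\xi$ gives $K_0$. Multiplying the coefficients~(\ref{c}), the entries of Table~\ref{tab} and the two-top-loop term by their gluon factors yields Eqs.~(\ref{main}) and~(\ref{Phi}).

\section{Results at fixed order}

\subsection{Comparison with known results}

The function $G_{gg}=1+z_g/12+z_g^2/180+\dots$ is that of single Higgs production~\cite{LP}. Four further checks can be made, and none of them was used as an input.

{\it a)} At one loop the coefficients~(\ref{c}) sum to 8, in agreement with Refs.~\cite{DMSW,HL}.

{\it b)} The entries of Table~\ref{tab} sum to $2C_F-C_A$. The two-loop term is then
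\begin{equation}
F_{\rm box}\big|_{2\text{-loop}}=x\rho^2L^2\Big[\frac43(C_A-C_F)+(2C_F-C_A)\frac{s^2}{tu}\Big],
\end{equation}
which is the result of Ref.~\cite{DMSW} as given in Eq.~(3.3) of Ref.~\cite{HL}. This tests both colour structures. It also confirms the absence of channel {\it c)} at the first order where a third coloured leg could contribute.

{\it c)} The exact two-loop double-triangle diagrams, Eqs.~(24) and~(25) of Ref.~\cite{DGG}, tend to $(\alpha_s/2\pi)\,m^4L^4(1/t^2+1/u^2)$. This agrees with the last term of Eq.~(\ref{main}).

{\it d)} For $C_A=0$ all the $G_{ij}$ reduce to one function $G$, and $K_{gg}=K_{gH}$. The third and fourth rows of Table~\ref{tab} cancel, leaving
\begin{equation}
F_{\rm box}=\rho^2L^2\Big[8G+2xC_F\frac{s^2}{tu}\,G^2\Big].
\end{equation}
This is Eq.~(27) of Ref.~\cite{BBFH} to all orders, obtained here from a different decomposition. At three loops we thus agree with that reference and not with Ref.~\cite{HL}.

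\subsection{The three-loop terms}

The averages needed at three loops are
\begin{equation}
\ab{A}=\frac1{24},\qquad \ab{\eta^2\xi^2}=\frac1{90},\qquad \ab{A\bar A}=\frac1{480},\qquad
\big\langle\!\big\langle\eta_<\xi_<\big\rangle\!\big\rangle=2\big\langle\!\big\langle A(\xi_<,\eta_<)\big\rangle\!\big\rangle=\frac1{30}.
\end{equation}
The last one is the integral of $(1-X-Y)^4$ over the unit triangle. To first order in $x$,
\begin{equation}
G_{ij}=1+\frac{z_i+z_j}{24},\qquad K_{ij}=1+\frac{z_i+z_j+2z_H}{24}+\frac{w}{60},\qquad K_0=1+\frac{z_H}{6}+\frac{w}{30}.
\end{equation}
The square bracket in Eq.~(\ref{Phi}) is therefore $(2C_F-C_A)\,[1+x(C_A-C_F)/3+\dots]$. The one-quark part of $\Phi$ factorizes,
\begin{equation}
G_{gg}+G_{HH}-2G_{gH}=\big\langle(e^{z_gA}-e^{z_HA})(e^{z_g\bar A}-e^{z_H\bar A})\big\rangle=\frac{x^2C_A^2}{120}+\dots,
\end{equation}
so it is invisible both at two loops and in the abelian theory. The three-loop terms are
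\begin{align}
F_{\rm box}\big|_{3\text{-loop}}&=x^2\rho^2L^2\Big[\frac{8}{45}(C_A-C_F)^2-\Big(\frac23C_F^2-C_FC_A+\frac{19}{60}C_A^2\Big)\frac{s^2}{tu}\Big],\label{3box}\\
F_{\rm dt}\big|_{3\text{-loop}}&=x^2\rho^2L^2\;\frac23\,T_F(C_A-2C_F)\Big(\frac{s^2}{t^2}+\frac{s^2}{u^2}\Big).\label{3dt}
\end{align}
The terms with $C_A$ in Eq.~(\ref{3box}) and the whole of Eq.~(\ref{3dt}) are new. They change the abelian result substantially: for $N_c=3$ the coefficient of $s^2/(tu)$ goes from $-32/27$ to $-19/540$.

At large $N_c$ one has $w=0$, so that $K_{gH}=G_{gH}G_{HH}$ and $K_0=G_{HH}^2$. The all-order result then takes the product form
\begin{equation}
\Phi=(G_{gg}+G_{HH}-2G_{gH})\,(2-xN_cG_{HH}).
\end{equation}
The angular dependence of the box, which cancels at leading colour through two loops, reappears at three loops.

\subsection{The triple Higgs coupling}

For $N_c=3$, Eq.~(\ref{main}) reads
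\begin{align}
\frac{F_1^{\rm DL}}{\rho^2L^2}={}&\frac{6m_H^2}{m_t^2}\,(\kappa_0-\kappa_\lambda)\Big(1+\frac{5x}{18}+\frac{5x^2}{81}\Big)
-\frac{s^2}{tu}\Big(\frac x3+\frac{19x^2}{540}\Big)\nonumber\\
&+\Big(\frac{s^2}{t^2}+\frac{s^2}{u^2}\Big)\Big(2x+\frac{x^2}{9}\Big)+\mathcal O(x^3),
\end{align}
with $\kappa_0=4m_t^2/(3m_H^2)\simeq2.55$ for $m_t=173$~GeV and $m_H=125$~GeV.

The triangle and the angle-independent term of the box are multiplied by the same function $G_{gg}$ to all orders. At this accuracy the coupling therefore enters only through $\kappa_\lambda-\kappa_0$, and $\kappa_0$ receives no QCD correction. Omitting the power correction of the box from a resummed prediction would shift the coupling by $\kappa_0$, which is more than twice its SM value. The remaining terms of Eq.~(\ref{main}) can be told apart from the coupling by their angular dependence.

\section{Outlook}

The leading double logarithms of the $gg\to HH$ form factor that contains the triple Higgs coupling are now given to all orders and with full colour, at the first power in $m_t^2/s$ where this coupling appears. The result extends the abelian resummation of Ref.~\cite{BBFH} to QCD and to the double-triangle diagrams. The new terms in Eqs.~(\ref{3box}) and~(\ref{3dt}) have not yet been compared with a direct three-loop calculation, for which they will provide a test.

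Two extensions are needed before the uncertainty of the cross section can be reassessed. The first is $F_2$: its total helicity is zero, so the selection rule does not apply and soft quark exchange iterates~\cite{BBFH}. The second is the inclusion of subleading logarithms, since $L$ is only moderately large at the LHC.

\end{document}
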